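\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the Fast Fourier Transform\\ for the Johnson graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier transform on the Johnson graph $J(n,k)$ expresses a function of the $k$-subsets of an $n$-set in the Gelfand-Tsetlin basis. Iglesias and Natale proved that its matrix is a product of $n-1$ orthogonal matrices with at most two nonzero entries per column, and that these factors can be constructed and applied with $O(n\binom{n}{k})$ operations. They find each factor from the previous one by diagonalizing a Jucys-Murphy operator.

We give a short proof of this theorem, starting from a formula for the Gelfand-Tsetlin functions as products of linear forms. One $2\times2$ computation shows that these products are orthogonal, and their degrees show that they are the Gelfand-Tsetlin basis. The same computation gives every factor in closed form.

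The proof also sharpens the bound to $O(\min(k,n-k)\binom{n}{k})$, for the transform, for an isotypic projection, and for the list of all isotypic weights.
\end{abstract}

\noindent\textbf{AMS-classification numbers:}\quad 65T50, 43A30, 20C30, 05E10

\section{Introduction}

The Johnson graph $J(n,k)$ has a vertex for each $k$-subset of $\{1,\dots,n\}$, and an edge for each pair of subsets that differ by the exchange of one element. A function on its vertices may record, for instance, how many people picked each subset. The spectral analysis of such data \cite{Diaconis} studies the components of the function under the symmetric group $S_n$. Algorithms for finding these components were given in \cite{DR} and \cite{MOR}.

The Fourier transform on $J(n,k)$ passes from the basis $B_0$ of delta functions to the Gelfand-Tsetlin basis $B_n$, in which the components can be read off. Write $[B]_{B'}$ for the matrix that converts $B$-coordinates into $B'$-coordinates. Iglesias and Natale \cite{IN1} found an analogue of the Cooley-Tukey algorithm \cite{CT}, namely a factorization
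$$
[B_0]_{B_n}=[B_{n-1}]_{B_n}\cdots[B_2]_{B_3}\,[B_1]_{B_2}
$$
into sparse orthogonal matrices, which can be applied with $2(n-1)\binom nk$ operations. In \cite{IN2} they showed how to construct the factors, so that the whole transform costs $O(n\binom nk)$. This is the main theorem of \cite{IN2}. Its proof uses a family of adapted decompositions, the spectrum of the Jucys-Murphy operators \cite{VO}, a recurrence for these operators on blocks of size four, and an eigenvector problem on blocks of size two.

In this paper we prove the theorem without those tools. Encode subsets as points $x\in\{-1,1\}^n$. To a standard tableau $T$ with at most two rows attach the polynomial
\begin{equation}\label{product}
\chi_T(x)=\prod_{i\text{ in the second row of }T}\frac{x_1+\dots+x_{i-1}-d_i\,x_i}{2},
\end{equation}
where $d_i$ is the number of entries smaller than $i$ in the first row minus the number of such entries in the second row. Splitting the vertex set according to the last coordinate, we compute the inner products of these polynomials in a few lines. Their degrees then identify them as the Gelfand-Tsetlin basis, and the splitting itself is the fast algorithm. From representation theory we take only the branching rule and Young's rule, which are already needed to define the transform.

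We use the model of \cite{IN2}: a complex multiplication together with an addition is one operation, while storing and reordering entries is free. Divisions, and the square roots that normalize vectors, also count as one operation each.

The basis and the coefficients that we obtain are known. The polynomials (\ref{product}) are, up to normalization, a special case of the multivariate Hahn polynomials of Karlin and McGregor \cite{KM}. They correspond to the composition $(1,\dots,1)$ in Scarabotti's treatment \cite{Scarabotti}; see also \cite{IX}. Up to scalars, our recursion (\ref{split}) is the one of Srinivasan \cite{Srinivasan}, who builds Jordan chains for the up operator and identifies them with the Gelfand-Tsetlin basis through the Jucys-Murphy theory. Vershik and Tsilevich \cite{VT} and Filmus \cite{Filmus} write the same basis as sums of products of differences. The link between degrees and isotypic components is classical \cite{Dunkl,Filmus}. Finally, our $2\times2$ blocks consist of Clebsch-Gordan coefficients of $SU(2)$. Given Schur-Weyl duality and the formulas for those coefficients, the factorization can also be extracted from the Schur transform of Bacon, Chuang and Harrow \cite{BCH}.

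What we contribute is the direct argument, which uses none of these results and needs no Jucys-Murphy operators, raising operators or representations of $SU(2)$. We also count the nontrivial blocks, which replaces $n$ by $\min(k,n-k)$ in the bound. We have not seen this sharper bound stated before.

Section \ref{GT} recalls Gelfand-Tsetlin bases, and Section \ref{Johnson} recalls the decomposition of the function space. Section \ref{Product} proves the product formula (Theorem \ref{basis}). Section \ref{Intermediate} defines the intermediate bases and writes down the sparse factors (Theorem \ref{sparse}). Section \ref{Computation} deduces the main result (Theorem \ref{main}), and Section \ref{Applications} applies it to isotypic components.

\section{Gelfand-Tsetlin bases}\label{GT}

Let $S_i\subset S_m$ be the subgroup that moves only $1,\dots,i$, and let $V_\lambda$ be the irreducible representation attached to the Young diagram $\lambda$. The branching rule \cite[Section 2.8]{Sagan} says that, for $\lambda$ with $m$ boxes, the restriction of $V_\lambda$ to $S_{m-1}$ is the sum of one copy of $V_\mu$ for each diagram $\mu$ obtained by removing a box from $\lambda$. Repeated restriction splits $V_\lambda$ into lines $V_T$, one for each standard tableau $T$ of shape $\lambda$. In particular, $\dim V_\lambda$ is the number of these tableaux.

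Now let $V$ be a multiplicity-free unitary representation of $S_m$ that contains $V_\lambda$, and let $\lambda_i$ be the shape formed by the entries $1,\dots,i$ of $T$. The line $V_T\subset V$ consists of the vectors that lie, for every $i$, in the $\lambda_i$-isotypic component of $V$ under $S_i$. A \emph{Gelfand-Tsetlin basis} of $V$ is a choice of a unit vector in each of these lines.

\section{The function space on the Johnson graph}\label{Johnson}

We encode a subset of $\{1,\dots,m\}$ by the point $x\in\{-1,1\}^m$ that has $x_i=1$ exactly when $i$ belongs to the subset. For any integer $r$, let $X_{m,r}$ be the set of points with $r$ coordinates equal to $1$. It is empty unless $0\le r\le m$. Let $\F_{m,r}$ be the space of complex functions on $X_{m,r}$, with $\langle f,g\rangle=\sum_x f(x)\overline{g(x)}$. The group $S_m$ acts on it by permuting coordinates. The following is the two-row case of Young's rule \cite[Section 2.11]{Sagan}.

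\begin{thm}\label{Young}
For $0\le r\le m$ there is an orthogonal decomposition
$$
\F_{m,r}=\bigoplus_{a=0}^{\min(r,m-r)}V_{(m-a,a)} .
$$
\end{thm}

\begin{lemma}\label{degree}
Let $0\le a\le\min(r,m-r)$. A polynomial of degree at most $a$, restricted to $X_{m,r}$, belongs to $\bigoplus_{b\le a}V_{(m-b,b)}$.
\end{lemma}

\begin{proof}
Since $x_i^2=1$, it suffices to consider a monomial $x_A=\prod_{i\in A}x_i$ with $|A|=j\le a$. The linear map $\F_{m,j}\to\F_{m,r}$ that sends the delta function of each $j$-set $A$ to $x_A$ commutes with $S_m$. By Theorem \ref{Young}, its domain contains only representations $V_{(m-b,b)}$ with $b\le j$. Hence the same is true of its image.
\end{proof}

\section{A product formula for the Gelfand-Tsetlin basis}\label{Product}

From here on, a \emph{tableau} is a standard Young tableau with at most two rows, possibly empty, and $a(T)$ is the length of its second row. If $T$ has $m-1$ boxes, then $T1$ and $T2$ denote the results of appending $m$ to its first and second row. The tableau $T2$ exists only when the first row of $T$ is longer than the second.

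\begin{definition}
Put $\chi_\emptyset=1$. If $T$ has $m-1$ boxes and $d=m-1-2a(T)$, put
$$
\chi_{T1}=\chi_T,\qquad \chi_{T2}=\chi_T\cdot\frac{x_1+\dots+x_{m-1}-d\,x_m}{2}.
$$
\end{definition}

This is formula (\ref{product}) in recursive form. Note that $\chi_T$ has degree $a(T)$.

Fix $T$ with $m-1$ boxes and an integer $r$, and set
$$
a=a(T),\qquad p=r-a,\qquad q=m-r-a .
$$
Then $d+1=p+q$, and $x_1+\dots+x_m=p-q$ on $X_{m,r}$. So on $X_{m,r}$ the new linear factor equals $\frac12\big(p-q-(p+q)x_m\big)$, which is $p$ where $x_m=-1$ and $-q$ where $x_m=1$. Let $u,v\in\F_{m,r}$ be the products of $\chi_T$ with the indicator functions of $\{x_m=-1\}$ and $\{x_m=1\}$, respectively. We have shown that on $X_{m,r}$
\begin{equation}\label{split}
\chi_{T1}=u+v,\qquad \chi_{T2}=p\,u-q\,v .
\end{equation}

We adopt the convention $1/j!=0$ for $j<0$, so that $j/j!=1/(j-1)!$ for all integers $j$.

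\begin{lemma}\label{norms}
The polynomials $\chi_T$, for $T$ with $m$ boxes, are pairwise orthogonal on every $X_{m,r}$. Their norms there are given by
$$
\|\chi_T\|^2=\frac{h_T}{(r-a(T))!\,(m-r-a(T))!},
$$
where $h_T>0$ does not depend on $r$. In particular, $\chi_T$ is nonzero on $X_{m,r}$ if and only if $a(T)\le\min(r,m-r)$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ take $h_\emptyset=1$. For $m\ge1$, the parts $\{x_m=-1\}$ and $\{x_m=1\}$ of $X_{m,r}$ are copies of $X_{m-1,r}$ and $X_{m-1,r-1}$. By induction, the functions $u,v$ coming from one tableau with $m-1$ boxes are orthogonal to those coming from any other. By (\ref{split}), it remains to treat $T1$ and $T2$ for a single $T$.

Put $K=h_T/(p!\,q!)$. The induction hypothesis gives
\begin{equation}\label{halves}
\|u\|^2=\frac{h_T}{p!\,(q-1)!}=qK,\qquad \|v\|^2=\frac{h_T}{(p-1)!\,q!}=pK .
\end{equation}
Since $u$ and $v$ have disjoint supports, (\ref{split}) yields $\langle\chi_{T1},\chi_{T2}\rangle=pqK-qpK=0$ and
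\begin{equation}\label{children}
\|\chi_{T1}\|^2=(p+q)K,\qquad \|\chi_{T2}\|^2=pq\,(p+q)K=\frac{(p+q)\,h_T}{(p-1)!\,(q-1)!}.
\end{equation}
The number $p+q=m-2a$ is positive and independent of $r$. So these are the required formulas, with $h_{T1}=h_{T2}=(m-2a)h_T$.
\end{proof}

\begin{thm}\label{basis}
Let $m\ge1$ and $0\le r\le m$. The functions $\chi_T/\|\chi_T\|$, where $T$ has $m$ boxes and $a(T)\le\min(r,m-r)$, form a Gelfand-Tsetlin basis of $\F_{m,r}$.
\end{thm}

\begin{proof}
We first show, by induction on $a\le\min(r,m-r)$, that the $\chi_T$ with $a(T)=a$ form a basis of $V_{(m-a,a)}$. Such a $\chi_T$ lies in $\bigoplus_{b\le a}V_{(m-b,b)}$ by Lemma \ref{degree}. By Lemma \ref{norms} it is orthogonal to the $\chi_U$ with $a(U)<a$, and by induction these span the summands with $b<a$. Hence $\chi_T\in V_{(m-a,a)}$. The functions in question are nonzero and orthogonal, and there are $\dim V_{(m-a,a)}$ of them, so they form a basis.

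Now fix $i\le m$, and let $T'$ be the tableau formed by the entries $1,\dots,i$ of $T$, with shape $\lambda_i$. By (\ref{product}), $\chi_T=g\,\chi_{T'}$, where $g$ is symmetric in $x_1,\dots,x_i$. Each $S_i$-orbit in $X_{m,r}$ is obtained by fixing $x_{i+1},\dots,x_m$, and is a copy of some $X_{i,r'}$. On it $g$ is constant. By the first paragraph and Lemma \ref{norms}, the restriction of $\chi_T$ to the orbit is either zero or a vector of $V_{\lambda_i}\subset\F_{i,r'}$. Summing over the orbits, $\chi_T$ lies in the $\lambda_i$-isotypic component under $S_i$. This holds for every $i$, so $\chi_T$ spans $V_T$.
\end{proof}

\section{The intermediate bases}\label{Intermediate}

Fix $n\ge1$ and $0\le k\le n$, and write $X=X_{n,k}$, $\F=\F_{n,k}$ and $s=\min(k,n-k)$.

\subsection{The bases $B_i$}

Let $0\le i\le n$. For a word $w\in\{-1,1\}^{n-i}$, let $r(w)$ be $k$ minus the number of letters $1$ in $w$. The points of $X$ that end in $w$ form a copy of $X_{i,r(w)}$.

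\begin{definition}
For a tableau $T$ with $i$ boxes, let $b_{T,w}\in\F$ equal $\chi_T(x_1,\dots,x_i)$ at the points that end in $w$, and zero elsewhere. When $b_{T,w}\neq0$, put $e_{T,w}=b_{T,w}/\|b_{T,w}\|$. Let $B_i$ be the set of all these $e_{T,w}$.
\end{definition}

Both $B_0$ and $B_1$ consist of the delta functions. By Theorem \ref{basis}, applied for each $w$, every $B_i$ is an orthonormal basis of $\F$, and $B_n$ is a Gelfand-Tsetlin basis. Up to scalars, these are the intermediate bases of \cite{IN1,IN2}.

\subsection{The matrices $[B_{i-1}]_{B_i}$}

For positive integers $p$ and $q$, consider the symmetric orthogonal matrix
$$
R(p,q)=\frac1{\sqrt{p+q}}\begin{pmatrix}\sqrt q&\sqrt p\\ \sqrt p&-\sqrt q\end{pmatrix}.
$$

\begin{thm}\label{sparse}
Let $1\le i\le n$. For suitable orders of the two bases, $[B_{i-1}]_{B_i}$ is block-diagonal, and each block is either $(1)$ or $R(p,q)$ with $1\le p\le k$ and $1\le q\le n-k$. At most $\frac sn\binom nk$ blocks have size two.
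\end{thm}

\begin{proof}
Take a tableau $T$ with $i-1$ boxes and a word $w$ of length $n-i$. Let $w^-$ and $w^+$ be the words obtained by prefixing $-1$ and $1$ to $w$. We group the labels $(T,w^-)$ and $(T,w^+)$ with the labels $(T1,w)$ and, if $T2$ exists, $(T2,w)$. Every label of $B_{i-1}$ or $B_i$ belongs to exactly one group.

On the points that end in $w$ we are in the situation of (\ref{split}), with $m=i$, $u=b_{T,w^-}$, $v=b_{T,w^+}$ and
$$
p=r(w)-a(T),\qquad q=i-r(w)-a(T).
$$
Recall that $p+q\ge1$. By (\ref{halves}) and (\ref{children}) there are three cases.

If $p<0$ or $q<0$, all the functions in the group vanish.

If $p,q\ge0$ and one of them is zero, exactly one of $u,v$ is nonzero. It equals $b_{T1,w}$, and $b_{T2,w}$ is zero or undefined. This gives a block $(1)$.

If $p,q\ge1$, then $d=p+q-1\ge1$, so $T2$ exists, and all four functions are nonzero. Dividing by their norms turns (\ref{split}) into
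$$
e_{T1,w}=\frac{\sqrt q\;e_{T,w^-}+\sqrt p\;e_{T,w^+}}{\sqrt{p+q}},\qquad
e_{T2,w}=\frac{\sqrt p\;e_{T,w^-}-\sqrt q\;e_{T,w^+}}{\sqrt{p+q}} .
$$
This gives a block $R(p,q)$, a matrix that is its own inverse. Here $p\le r(w)\le k$. Also $q\le i-r(w)\le n-k$, since $i-r(w)$ counts the entries $-1$ among the first $i$ coordinates of a point of $X$.

Finally, each block of size two involves one vector of $B_{i-1}$ supported on $\{x_i=1\}$ and one supported on $\{x_i=-1\}$. These subsets of $X$ have $\frac kn\binom nk$ and $\frac{n-k}n\binom nk$ points. By linear independence, the number of such blocks exceeds neither number.
\end{proof}

\subsection{Example}

Let $n=4$ and $k=2$. The tableau with rows $12$ and $34$ has
$$
\chi_T=\tfrac14(x_1+x_2-2x_3)(x_1+x_2+x_3-x_4).
$$
This function is $2$ at the two points of $X$ with $x_3=x_4$, and $-1$ at the other four. Its squared norm is $12$, in agreement with $h_T=1\cdot2\cdot3\cdot2$. The three factors of the transform have the following blocks:
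$$
\begin{array}{ll}
{[B_1]_{B_2}}: & R(1,1),\ R(1,1),\ (1),\ (1),\\[2pt]
{[B_2]_{B_3}}: & R(1,2),\ R(2,1),\ (1),\ (1),\\[2pt]
{[B_3]_{B_4}}: & R(2,2),\ R(1,1),\ R(1,1).
\end{array}
$$

\section{Efficient computation of the transform}\label{Computation}

\begin{thm}\label{main}
The matrix of the Fourier transform on $J(n,k)$ is a product of $n-1$ orthogonal matrices with at most two nonzero entries in each column. All the factors together can be constructed with $O(\binom nk)$ operations, and they can be applied to a vector with at most
$$
4(n-1)\frac sn\binom nk\ \le\ 2(n-1)\binom nk
$$
operations. Hence the transform and its inverse can be computed with $O(s\binom nk)$ operations, and in particular with $O(n\binom nk)$ operations.
\end{thm}

\begin{proof}
Since $B_0=B_1$, we have $[B_0]_{B_n}=[B_{n-1}]_{B_n}\cdots[B_1]_{B_2}$, and Theorem \ref{sparse} describes the factors. To construct them, tabulate the $k(n-k)$ matrices $R(p,q)$ at a constant cost each. The number $k(n-k)$ is the degree of the graph $J(n,k)$, so it is less than $\binom nk$.

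Applying a block $(1)$ costs nothing, and applying a block of size two costs four operations. Each factor has at most $\frac sn\binom nk$ blocks of size two, and $s\le n/2$. This gives the displayed bound. For the inverse, apply the transposed factors in the opposite order. If $s=0$, the transform is the identity and nothing needs to be computed.
\end{proof}

We have treated the reading of $p$ and $q$ from a label as indexing. If $a(T)$ and $r(w)$ are kept with each label, it takes a bounded number of integer additions per label and per factor. Charging for these still leaves the total at $O(n\binom nk)$.

Square roots serve only to normalize. If we work with the functions $b_{T,w}$, then by (\ref{split}) a block of size two acts on coordinates as
$$
(\alpha,\beta)\longmapsto\Big(\frac{q\alpha+p\beta}{p+q},\ \frac{\alpha-\beta}{p+q}\Big).
$$
So the expansion of a function in the orthogonal basis $\{\chi_T\}$ requires only rational operations, within the same asymptotic bounds. To our recollection, the journal version of \cite{IN2} also avoids square roots.

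\section{Application to isotypic components}\label{Applications}

For $f\in\F$, let $f_a$ be its component in $V_{(n-a,a)}$. For $H\subseteq\{0,\dots,s\}$ put $f_H=\sum_{a\in H}f_a$. We argue as in \cite{IN2}, with Theorem \ref{main} supplying the cost.

\begin{thm}
Once the matrices $R(p,q)$ are tabulated, $f_H$ can be computed from $f$ with at most $8s\binom nk$ operations, and all the weights $\|f_a\|^2$ with at most $(4s+1)\binom nk$ operations. The two costs are also at most $4(n-1)\binom nk$ and $(2n-1)\binom nk$, respectively.
\end{thm}

\begin{proof}
Transform $f$ to the basis $B_n$. To obtain $f_H$, erase the coordinates of the tableaux with $a(T)\notin H$ and apply the inverse transform. To obtain $\|f_a\|^2$, add the squared moduli of the coordinates with $a(T)=a$. This takes $\binom nk$ operations for all $a$ together.
\end{proof}

For these two problems, this improves the bound $O(k^2\binom nk)$ that follows from \cite{MOR} by a factor of $k$, with no assumption on the size of $k$ relative to $\sqrt n$.

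\end{document}
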